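\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\DeclareMathOperator{\Hom}{Hom}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fX}{\mathfrak{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A direct construction of the torsion theories in the cluster category of Dynkin type $A_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}
\setcounter{section}{-1}
\maketitle

\begin{abstract}
Ng described the torsion theories in the cluster category $\cD$ of Dynkin type $A_\infty$ by sets of arcs. We give a short proof of her theorem, in which the torsion triangles are built by one induction on the length of an arc. The only result about $\cD$ that we quote is the classification of its objects.
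\end{abstract}

\section{Introduction}

Let $k$ be a field, and regard $R=k[T]$ as a DG algebra with zero differential and with $T$ in cohomological degree $-1$. The cluster category of Dynkin type $A_\infty$, studied by Holm and J\o rgensen in \cite{HJ}, is the derived category $\cD$ of DG $R$-modules with finite dimensional total cohomology. Its suspension functor is written $\Sigma$.

Subcategories will be full and closed under isomorphisms, finite direct sums and direct summands. A pair $(\cX,\cY)$ of subcategories is a \emph{torsion theory} if $\Hom(\cX,\cY)=0$ and every object $d$ lies in a distinguished triangle $x\to d\to y\to\Sigma x$ with $x\in\cX$ and $y\in\cY$. A subcategory $\cX$ is \emph{precovering} if every $d$ has an \emph{$\cX$-precover}: a morphism $x\to d$ with $x\in\cX$ through which all morphisms from objects of $\cX$ to $d$ factor.

\begin{defn}(\cite[Section 3]{HJ})
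Pairs of integers $(m,n)$ with $n\geq m+2$ are called \emph{arcs}. Whenever $a<b<c<d$, the arcs $(a,c)$ and $(b,d)$ \emph{cross} each other. Given a set of arcs, an integer $n$ is a \emph{left fountain} if the set has infinitely many members $(m,n)$, a \emph{right fountain} if it has infinitely many members $(n,m)$, and a \emph{fountain} if both hold.
\end{defn}

By \cite[Remarks 1.2--1.4]{HJ}, the category $\cD$ is Krull--Schmidt, and its indecomposable objects are, up to isomorphism, the modules
\[
 (m,n)=\Sigma^{-n}\bigl(R/(T^{n-m-1})\bigr),
\]
one for each arc. We identify arcs with these objects, so that a subcategory $\cX$ is determined by the set $\fX$ of arcs that it contains. The next two conditions are due to Ng \cite{Ng}, and the first is now known as the Ptolemy condition.

\begin{defn}
\emph{Condition (i)} on $\fX$ asks that, whenever two members of $\fX$ cross, every arc joining an end point of one to an end point of the other is in $\fX$.

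\emph{Condition (ii)} asks that $\fX$ contain every arc $(a,b)$ for which $a$ is a left fountain but not a right fountain, and $b$ is a right fountain but not a left fountain.
\end{defn}

Our purpose is to give a simple proof of the main result of \cite{Ng}.

\begin{mythm}[{\cite[Theorem 3.18]{Ng}}]
For a subcategory $\cX$ of $\cD$ with set of arcs $\fX$, these statements are equivalent.
\begin{itemize}
\item[(1)] Conditions (i) and (ii) hold for $\fX$, and all its right fountains are fountains.
\item[(2)] $\cX$ is precovering and closed under extensions.
\item[(3)] There is a subcategory $\cY$ such that $(\cX,\cY)$ is a torsion theory.
\end{itemize}
In (3), necessarily $\cY=\cX^\perp=\{d\in\cD\mid\Hom(\cX,d)=0\}$.
\end{mythm}

The proof in \cite{Ng} has three parts. Precovering subcategories are characterized using the rules from \cite{HJ} for composing morphisms. A case analysis shows that conditions (i) and (ii) amount to $\cX={}^\perp(\cX^\perp)$. Finally, the torsion triangles are supplied by the criterion of Iyama and Yoshino \cite[Proposition 2.3]{IY}, which is the equivalence of (2) and (3). The theorem has since been generalized by Coelho Sim\~oes and Pauksztello \cite{CSP}, by Chang, Zhou and Zhu \cite{CZZ}, and by Gratz, Holm and J\o rgensen \cite{GHJ}. These proofs also establish the precovering property and a closure property separately, and then apply that criterion. Holm, J\o rgensen and Rubey \cite{HJR} found an easier argument in type $A_n$, where precovering is automatic.

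We go from (1) straight to (3). Given an arc, we resolve its crossing with one extremal member of $\fX$. Of the two resulting arcs, one crosses nothing in $\fX$ and the other is shorter, so induction produces the torsion triangle. The precovering property and closure under extensions are then formal consequences. The composition rules, the analysis of ${}^\perp(\cX^\perp)$ and the Iyama--Yoshino criterion are not needed.

Several ingredients have precedents. Lemma~\ref{vanishing} is a part of \cite[Proposition 2.2 and Lemma 3.6]{HJ}, and the exact sequence \eqref{les} comes from the proof of that proposition. The triangles of Lemma~\ref{triangles} are known, see \cite{ZZ,CSP}. We prove both lemmas here. Extremal crossing arcs are used in \cite[Section 3]{CZZ} on the way to precovers. The triangles that we obtain have the zig-zag shape found by J\o rgensen and Yakimov \cite{JY} for cluster tilting subcategories, and by Gratz and Zvonareva \cite{GZ} for t-structures. An octahedral induction with an extremal end point also appears in \cite[Section 3]{GZ}, where it locates the end points of a cone. What is added here is that such an induction works under hypothesis (1) alone, and so proves the classification itself.

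Section~\ref{definitions} fixes notation and constructs two triangles. Section~\ref{precovering} shows that precovering forces the condition on fountains. Section~\ref{torsion} contains the induction and the proof of the theorem, and Section~\ref{examples} carries out the construction in two examples.

\section{Definitions and basic triangles}\label{definitions}

For $i\in\mathbb Z$, let $P_i=T^{-i}R\subseteq k[T,T^{-1}]$, with zero differential. It is free on a generator of degree $i$, so $\Hom(P_i,M)=H^iM$ in the derived category of all DG $R$-modules. We have $P_i\subseteq P_{i+1}$, and
\[
 (m,n)\cong P_n/P_{m+1},\qquad \Sigma(m,n)\cong(m-1,n-1).
\]
Accordingly we let $(m,m+1)$ denote the zero object; no arc crosses it.

Let $(m,n)$ be an arc and $M\in\cD$. Applying $\Hom(-,M)$ to the triangle $P_{m+1}\to P_n\to(m,n)\to\Sigma P_{m+1}$ gives an exact sequence, natural in $M$,
\begin{equation}\label{les}
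 H^{n-1}M\to H^mM\to\Hom\bigl((m,n),M\bigr)\to H^nM\to H^{m+1}M.
\end{equation}
Up to sign, the first and last maps are multiplication by $T^{n-m-1}$.

\begin{lem}\label{vanishing}
If $(m,n)$ and $(p,q)$ do not cross, then $\Hom\bigl((m,n),\Sigma(p,q)\bigr)=0$.
\end{lem}

\begin{proof}
Take $M=\Sigma(p,q)\cong P_{q-1}/P_p$ in \eqref{les}. Then $H^iM$ is $k$ for $p<i<q$ and zero otherwise, and powers of $T$ act bijectively between non-zero components. So the first map is surjective unless $p<m<q<n$, and the last is injective unless $m<p<n<q$.
\end{proof}

\begin{lem}\label{triangles}
For integers $a<b<c<d$ there are distinguished triangles
\begin{gather}
 (a,c)\to(a,d)\oplus(b,c)\to(b,d)\to\Sigma(a,c),\label{first}\\
 (b,d)\to(a,b)\oplus(c,d)\to(a,c)\to\Sigma(b,d).\label{second}
\end{gather}
\end{lem}

\begin{proof}
The inclusions $P_{a+1}\subseteq P_{b+1}\subseteq P_c\subseteq P_d$ give a short exact sequence
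\[
 0\to P_c/P_{a+1}\to P_d/P_{a+1}\oplus P_c/P_{b+1}\to P_d/P_{b+1}\to0,
\]
and hence \eqref{first}. Next, let $f:(a,c)\to\Sigma(b,d)$ be the composite
\[
 P_c/P_{a+1}\twoheadrightarrow P_c/P_b\hookrightarrow P_{d-1}/P_b.
\]
The surjection has kernel $(a,b)$ and the injection has cokernel $\Sigma(c,d)$. By the octahedral axiom there is a triangle
\[
 \Sigma(a,b)\to\operatorname{cone}f\to\Sigma(c,d)\to\Sigma^2(a,b).
\]
Its last morphism is zero by Lemma~\ref{vanishing}. Thus $\operatorname{cone}f\cong\Sigma(a,b)\oplus\Sigma(c,d)$, and rotating the triangle on $f$ gives \eqref{second}.
\end{proof}

\section{Precovering subcategories}\label{precovering}

We need only the following implication from \cite[Theorem 2.2]{Ng}. It can be read off from cohomology.

\begin{lem}\label{fountain}
If $\cX$ is precovering, then every right fountain of $\fX$ is a fountain.
\end{lem}

\begin{proof}
Let $n$ be a right fountain, let $m\leq n-2$, and take an $\cX$-precover $\beta:x\to(m,n)$. Choose $(n,r)\in\fX$ with $r$ so large that $H^{r-1}$ and $H^r$ vanish on both $x$ and $(m,n)$. By \eqref{les} for the arc $(n,r)$, the map $H^n\beta$ is identified with $\Hom((n,r),\beta)$, so it is surjective.

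Some indecomposable summand $(u,v)\in\fX$ of $x$ therefore induces, on cohomology, a homomorphism of graded $R$-modules $P_v/P_{u+1}\to P_n/P_{m+1}$ which is non-zero in degree $n$. Its image contains the generator of the target, so it is surjective. The two cyclic modules must then be generated in the same degree, so $v=n$, and comparing dimensions gives $u\leq m$. As $m$ was arbitrary, $n$ is a left fountain.
\end{proof}

\section{Torsion theories}\label{torsion}

In the next two lemmas, $\fX$ satisfies condition (i) and all its right fountains are fountains. We write $\{u,v\}$ for whichever of $(u,v)$ and $(v,u)$ has increasing entries.

\begin{lem}\label{extremal}
Suppose that some arc of $\fX$ crosses $(a,b)$. Then there is such an arc $\{p,q\}$, with $a<p<b$, which has the following properties.
\begin{itemize}
\item[(a)] No arc of $\fX$ crosses $\{a,q\}$.
\item[(b)] Every arc of $\fX$ which crosses $(p,b)$ crosses $(a,b)$ and does not cross $\{p,q\}$.
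\end{itemize}
\end{lem}

\begin{proof}
Order the integers starting from $a$:
\[
 a\prec a+1\prec a+2\prec\cdots\prec a-2\prec a-1.
\]
This permutes any four integers cyclically, so two arcs cross exactly when their end points alternate with respect to $\prec$. In particular, the arcs crossing $(a,b)$ are the $\{p,q\}$ with $a\prec p\prec b\prec q$, as in the picture.
\[
 \xymatrix@C=2.5pc{
 \rule{0ex}{9ex}\ar@{-}[r]
 & a \ar@{-}[r]\ar@/^1.8pc/@{-}[rr]\ar@/^3.2pc/@{--}[rrr]
 & p \ar@{-}[r]\ar@/^1.8pc/@{-}[rr]\ar@/^0.8pc/@{--}[r]
 & b \ar@{-}[r]
 & q \ar@{-}[r] & {} }
\]
Among those in $\fX$, choose one with $q$ greatest for $\prec$ and, for this $q$, with $p$ greatest. This is possible. If some candidate for $q$ is less than $a$, take the largest such integer. If none is, then none of $a+1,\dots,b-1$ is a left fountain. Hence none of them is a right fountain, and there are only finitely many candidates.

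(a) Suppose that $\{u,v\}\in\fX$ and $a\prec u\prec q\prec v$. By the choice of $q$, this arc does not cross $(a,b)$, so $b\preceq u$. Then $p\prec u\prec q\prec v$, and condition (i) gives $\{p,v\}\in\fX$. This arc crosses $(a,b)$, contrary to the choice of $q$.

(b) Let $\{u,v\}\in\fX$ cross $(p,b)$, so that $p\prec u\prec b$ and either $v\prec p$ or $b\prec v$. By the choice of $p$, the arc $\{u,q\}$ is not in $\fX$. Condition (i) therefore shows that $\{u,v\}$ does not cross $\{p,q\}$. This excludes $v\prec p$, so $b\prec v$ and $\{u,v\}$ crosses $(a,b)$.
\end{proof}

Let $\cW$ be the subcategory given by the arcs which cross no arc of $\fX$.

\begin{lem}\label{induction}
For all integers $a<b$ there is a distinguished triangle
\[
 (a,b)\to w\to x\to\Sigma(a,b)
\]
in which $w\in\cW$ and $x$ is a finite direct sum of arcs of $\fX$ that cross $(a,b)$.
\end{lem}

\begin{proof}
We use induction on $b-a$. If no arc of $\fX$ crosses $(a,b)$, in particular if $b-a=1$, take $w=(a,b)$ and $x=0$.

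Otherwise, take $\{p,q\}$ from Lemma~\ref{extremal}. By \eqref{first} if $q>b$, and by \eqref{second} if $q<a$, there is a morphism
\[
 g:(a,b)\to\{a,q\}\oplus(p,b)
\]
with cone $\{p,q\}$. As $b-p<b-a$, induction gives $h:(p,b)\to w'$, with $w'\in\cW$, whose cone $x'$ is a sum of arcs of $\fX$ crossing $(p,b)$. Put $w=\{a,q\}\oplus w'$, which is in $\cW$ by Lemma~\ref{extremal}(a), and let $x$ be the cone of
\[
 (\mathrm{id}\oplus h)\circ g:(a,b)\to w.
\]
The octahedral axiom gives a triangle
\[
 \{p,q\}\to x\to x'\to\Sigma\{p,q\}.
\]
By Lemma~\ref{extremal}(b), no summand of $x'$ crosses $\{p,q\}$, so the last morphism is zero by Lemma~\ref{vanishing}. Hence $x\cong\{p,q\}\oplus x'$. All the arcs in this sum belong to $\fX$, and they cross $(a,b)$ by Lemma~\ref{extremal}(b) again.
\end{proof}

We can now prove the theorem from the introduction.

\begin{thm}\label{main}
For a subcategory $\cX$ of $\cD$ with set of arcs $\fX$, these statements are equivalent.
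\begin{itemize}
\item[(1)] Conditions (i) and (ii) hold for $\fX$, and all its right fountains are fountains.
\item[(2)] $\cX$ is precovering and closed under extensions.
\item[(3)] There is a subcategory $\cY$ such that $(\cX,\cY)$ is a torsion theory.
\end{itemize}
In (3), necessarily $\cY=\cX^\perp$.
\end{thm}

\begin{proof}
(1) $\Rightarrow$ (3): Put $\cY=\Sigma\cW$. Lemma~\ref{vanishing} gives $\Hom(\cX,\cY)=0$. Rotating the triangle of Lemma~\ref{induction} gives
\[
 x\to\Sigma(a,b)\to\Sigma w\to\Sigma x
\]
with $x\in\cX$ and $\Sigma w\in\cY$. Every object of $\cD$ is a finite direct sum of objects $\Sigma(a,b)$, so direct sums of these triangles provide all the required ones.

(3) $\Rightarrow$ (2): For $d\in\cD$, take a triangle $x\to d\to y\to\Sigma x$ with $x\in\cX$ and $y\in\cY$. Since $\Hom(\cX,y)=0$, the morphism $x\to d$ is a precover. If $d$ is an extension of two objects of $\cX$, then $\Hom(d,y)=0$, so $d$ is a summand of $x$ and lies in $\cX$. Likewise, if $d\in\cX^\perp$, then $x\to d$ is zero and $d$ is a summand of $y$. This proves $\cY=\cX^\perp$ as well.

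(2) $\Rightarrow$ (1): If $(a,c),(b,d)\in\fX$ with $a<b<c<d$, then the middle terms of \eqref{first} and \eqref{second} lie in $\cX$. This is condition (i). Every right fountain is a fountain by Lemma~\ref{fountain}, and so condition (ii) holds vacuously.
\end{proof}

\section{Examples}\label{examples}

The proof of Lemma~\ref{induction} computes torsion triangles explicitly.

First, fix $n$ and let $\fX$ consist of the arcs $(u,v)$ with $v\leq n$. This set satisfies condition (i) and has no right fountains. For $a<n<b$, the extremal arc crossing $(a,b)$ has $q=a-1$ and $p=n$. Here $\{a,q\}=0$, and nothing in $\fX$ crosses $(n,b)$, so the construction stops after one step. The torsion triangle is
\[
 (a-1,n)\to\Sigma(a,b)\to\Sigma(n,b)\to\Sigma(a-1,n).
\]
Its terms are the cohomological truncations of $\Sigma(a,b)$ at degree $n$, and $\cX$ is the first half of one of the t-structures of \cite[Section 4]{Ng}.

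Second, let
\[
 \fX=\{(-2,1),\,(-2,2),\,(-1,1),\,(-1,2),\,(3,7)\},
\]
which is finite and satisfies condition (i). All five arcs cross $(0,5)$. The extremal one is $(-1,2)$, and it replaces $(0,5)$ by $(-1,0)\oplus(2,5)\cong(2,5)$. The only arc of $\fX$ crossing $(2,5)$ is $(3,7)$, and it replaces $(2,5)$ by $(2,7)\oplus(3,5)$, which lies in $\cW$. The triangle of Lemma~\ref{induction} is therefore
\[
 (0,5)\to(2,7)\oplus(3,5)\to(-1,2)\oplus(3,7)\to\Sigma(0,5).
\]

\end{document}
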